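\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[nocompress]{cite}
\usepackage{geometry}
\usepackage{graphicx}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\poly}{\mathrm{poly}}
\newcommand{\size}{\mathrm{size}}
\newcommand{\Eval}{\mathsf{Eval}}
\newcommand{\TSAT}{\textsc{Triangle-SAT}}

\title{Faster Extended Regular Expression Matching\\ via Recursive Tiling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\thispagestyle{empty}

\begin{abstract}
Extended regular expressions add intersection and complement to the usual operators concatenation, union, and star. We study the problem of deciding whether such an expression of length $m$, with $k$ intersections and complements, matches a string of length $n$. The best known algorithm, due to Bille, G{\o}rtz, and Jessen [arXiv, 2025], runs in $O(n^\omega k + n^2m)$ time, up to word-level savings in the second term, and uses $O(n^2\log k/w + n + m)$ space. Here $O(n^\omega)$ is the cost of multiplying two $n\times n$ matrices and $w$ is the word length.

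We improve both bounds. For every constant $\omega$ above the exponent of matrix multiplication, we solve the problem in
\[
O\left(n^\omega k + n^{\omega-1}m\right)
\]
time and $O(n^2/w+n+m)$ space. The second term in the time drops by a factor $n^{3-\omega}$, which is now almost $n^{3/4}$, and the space is that of the input and a constant number of bit matrices. The time bound comes from recursively tiling the product of the automaton and the string. The space bound comes from a recomputation schedule for trees of triangular matrices.

We also give evidence that the time bound is the right one. Lowering the second term to $O(nm)$, the cost of ordinary matching, would give an algorithm that beats matrix multiplication at finding triangles in graphs defined by Boolean formulas, unless the exponent of matrix multiplication is $2$. Under a direct-sum version of the same assumption, our bound is optimal up to a factor $n^\epsilon$ for essentially every polynomial relation between $n$, $m$, and $k$.
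\end{abstract}

\newpage
\setcounter{page}{1}

\section{Introduction}
An \emph{extended regular expression} is built from characters using concatenation ($\odot$), union ($\mid$), star ($^*$), intersection ($\cap$), and complement ($\neg$). The last two are the \emph{extended operators}. They let us state several requirements on a string at once. For example, $(a|b)^*\cap\neg((a|b)^*aa(a|b)^*)$ describes the strings over $\{a,b\}$ with no two consecutive $a$s. In the \emph{extended regular expression matching problem} we are given an expression $R$ of length $m$ with $k$ extended operators and a string $Q$ of length $n$, and we must decide whether $R$ matches $Q$.

For $k=0$, Thompson's algorithm~\cite{Thompson1968} takes $O(nm)$ time. A long line of work has saved polylogarithmic factors~\cite{Myers1992,Bille2006,BT2009,BG2026}, and a polynomial improvement would refute the orthogonal vectors hypothesis~\cite{BI2016}.

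For general $k$, the starting point is the $O(n^3m)$ time dynamic program of Hopcroft and Ullman~\cite{HU1979}. Yamamoto and Miyazaki~\cite{YM2003} confined the cubic cost to the extended operators and obtained $O((n^3k+n^2m)/w+n+m)$ time, where $w$ is the word length. Several claims of $O(n^2m)$ time turned out to be wrong; see~\cite{NNT2026} for an account. Bille, G{\o}rtz, and Jessen~\cite{BGJ2025} noticed that fast matrix multiplication brings the dynamic program down to $O(n^\omega m)$ time. By combining it with automaton simulation they reached
\[
O\left(n^\omega k+\frac{n^2m}{\max(w/\log w,\log(n+m))}+m\right)
\]
time and $O(n^2\log k/w+n+m)$ space. To our knowledge this is the best known result. Their framework accepts any automaton simulation as a black box, but it runs the simulation once from each of the $n$ start positions. Faster simulations such as the recent one in~\cite{BG2026} therefore only change the polylogarithmic factor in the term $n^2m$.

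On the side of lower bounds, Nogami, Nakamura, and Terauchi~\cite{NNT2026} reduced clique detection to the problem. They concluded that the exponent of $n$ cannot be pushed below the exponent of matrix multiplication under the $k$-Clique hypothesis, even with an arbitrary polynomial dependence on $m$. This concerns the first term only. The second term is the larger one as soon as there are more than about $n^{\omega-2}$ symbols per extended operator. For instance, with $m=n$ and a single intersection, the known bounds are cubic up to word-level savings. Table~\ref{tab:results} lists the upper bounds.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\resizebox{\textwidth}{!}{%
\begin{tabular}{|c|c|l|}
\hline
Time & Space & \\
\hline
$O(n^3m)$ & $O(n^2m)$ & Hopcroft and Ullman~\cite{HU1979}\\
$O(\frac{n^3k+n^2m}{w}+n+m)$ & $O(\frac{n^2k+nm}{w}+n+m)$ & Yamamoto and Miyazaki~\cite{YM2003}\\
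$O(n^\omega k+\frac{n^2m}{\max(w/\log w,\log(n+m))}+m)$ & $O(\frac{n^2\log k}{w}+n+m)$ & Bille, G{\o}rtz, and Jessen~\cite{BGJ2025}\\
$O(n^\omega k+n^{\omega-1}m)$ & $O(\frac{n^2}{w}+n+m)$ & \textbf{Theorem~\ref{thm:main}}\\
\hline
\end{tabular}}
\caption{Upper bounds for a string of length $n$ and an expression of length $m$ with $k$ extended operators.}
\label{tab:results}
\end{table}

\paragraph{Our Contributions}
\begin{itemize}
\item We show that all substrings matching an ordinary regular expression of length $n$ can be found in $O(n^\omega)$ time. This replaces the term $n^2m$ by $n^{\omega-1}m$.
\item We remove the factor $\log k$ from the space, so that $O(n^2)$ bits suffice beyond linear space.
\item We reduce batches of triangle detection problems to extended regular expression matching. This gives conditional lower bounds that involve all of $n$, $m$, and $k$.
\end{itemize}

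\subsection{Main Results}\label{sec:results}
We work on a word RAM with word length $w\geq\log(n+m)$, measure space in words, and assume $n\geq1$. Logarithms are base $2$. Let $\omega_0\geq2$ be the exponent of matrix multiplication in characteristic zero. We make the usual slack in the notation $O(n^\omega)$ explicit: $\omega$ always denotes a constant with $\omega>\omega_0$, and hidden constants may depend on it.

\begin{theorem}\label{thm:main}
For every constant $\omega>\omega_0$, there is a deterministic algorithm that decides whether an extended regular expression of length $m$ with $k$ extended operators matches a string of length $n$ in
\[
O\left(n^\omega k+n^{\omega-1}m\right)
\]
time and $O(n^2/w+n+m)$ space.
\end{theorem}

It was recently shown that $\omega_0\leq9/4$~\cite{OpenAI2026a}, so the time is $O(n^{9/4+\epsilon}k+n^{5/4+\epsilon}m)$ for every $\epsilon>0$. Compared with~\cite{BGJ2025}, the second term is polynomially smaller unless the word length is itself polynomial in $n$. Whenever $m\leq nk$, the whole computation costs no more than $O(k)$ matrix products. The result also extends to the interval operator (Theorem~\ref{thm:interval}).

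One would like to go on to $O(n^\omega k+nm)$, where each extended operator costs a matrix product and everything else costs what it does in Thompson's algorithm. If $\omega_0=2$, Theorem~\ref{thm:main} gives this up to a factor $n^\epsilon$. However, a proof that $\omega_0=9/4$ has been announced~\cite{OpenAI2026b}. Our second result is a barrier to this goal when $\omega_0>2$.

An instance of \TSAT{} of \emph{dimension} $d\geq1$ and \emph{size} $s\geq4d$ consists of three formulas $F_1,F_2,F_3$. Each takes two $d$-bit arguments, has binary $\wedge$ and $\vee$ gates, and has at most $s$ leaves, which are literals. The instance is \emph{satisfiable} if
\[
F_1(x,y)\wedge F_2(y,z)\wedge F_3(z,x)
\]
holds for some $x,y,z\in\{0,1\}^d$. Writing out the three adjacency matrices and multiplying them solves the problem in $2^{\omega d}\poly(s)$ time.

Call a pair of constants $(\mu,\gamma)$ \emph{admissible} if $0\leq\gamma\leq\mu$ and at least one of $\gamma>0$ and $\mu\geq1$ holds. Let \emph{$(\mu,\gamma)$-matching} be the matching problem restricted to $m\leq n^\mu$ and $k\leq n^\gamma$, and put
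\[
\lambda=\max(\gamma,\mu-1).
\]
Theorem~\ref{thm:main} solves $(\mu,\gamma)$-matching in $O(n^{\omega+\lambda})$ time.

\begin{theorem}\label{thm:reduction}
Let $(\mu,\gamma)$ be admissible and let $c\geq\max(1,\mu)$. Suppose that $(\mu,\gamma)$-matching can be solved in $O(n^c)$ time for complement-free expressions over four letters. Then we can
\begin{itemize}
\item[(i)] decide in $2^{cd}\poly(s)$ time whether at least one of up to $2^{\lambda d}$ given \TSAT{} instances of dimension $d$ and size $s$ is satisfiable,
\item[(ii)] solve a single \TSAT{} instance in $2^{3cd/(3+\lambda)}\poly(s)$ time, and
\item[(iii)] detect a $K$-clique in a graph with $N$ vertices in $O(N^{cK/(3+\lambda)+c'})$ time for every constant $K$ divisible by $3$, where $c'$ does not depend on $K$.
\end{itemize}
\end{theorem}

For example, an algorithm with running time $O(n^{9/4+\epsilon}k+nm)$ for every $\epsilon>0$ would bring the exponent of \TSAT{} down to $27/13<2.08$ (take $\mu=5/4$ and $\gamma=0$). To phrase the theorem as a lower bound, we consider two assumptions.
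\begin{description}
\item[(H1)] For no $\epsilon>0$ can \TSAT{} be solved in $2^{(\omega_0-\epsilon)d}\poly(s)$ time.
\item[(H2)] For no $\lambda\geq0$ and $\epsilon>0$ can the problem in Theorem~\ref{thm:reduction}(i) be solved in $2^{(\omega_0+\lambda-\epsilon)d}\poly(s)$ time.
\end{description}
These are our own formulations and not established hypotheses. Assumption (H1) follows from the $k$-Clique hypothesis used in~\cite{NNT2026}; see the proof of Theorem~\ref{thm:reduction}(iii). We avoid relying on that hypothesis because its status is in doubt: the bibliography of~\cite{JMN2026} lists a recent manuscript, which we have not examined, whose title announces a refutation. A refutation that exploits the structure of cliques need not apply to arbitrary formulas. Assumption (H2) says that independent instances cannot share work. Its bilinear analogue is a theorem, since by Sch\"onhage's asymptotic sum inequality~\cite{Schonhage1981}, $J$ independent products of $N\times N$ matrices have rank at least $JN^{\omega_0}$.

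\begin{corollary}\label{cor:lower}
\leavevmode
\begin{itemize}
\item[(i)] Assume (H1), and let $a,b\geq0$ satisfy $a+b<\omega_0$. Then there is an $\epsilon>0$ such that no matching algorithm runs in $O(n^{\omega_0+\epsilon}f(k)+n^am^b)$ time, for any function $f$.
\item[(ii)] Assume (H2). Then for no admissible $(\mu,\gamma)$ and $\epsilon>0$ can $(\mu,\gamma)$-matching be solved in $O(n^{\omega_0+\lambda-\epsilon})$ time.
\item[(iii)] Assume that for no $K\geq3$ and $\epsilon>0$ does a combinatorial algorithm detect $K$-cliques in $O(N^{K-\epsilon})$ time. Then for no admissible $(\mu,\gamma)$ and $\epsilon>0$ does a combinatorial algorithm solve $(\mu,\gamma)$-matching in $O(n^{3+\lambda-\epsilon})$ time.
\end{itemize}
\end{corollary}

Part (i) says that neither exponent in our term $n^{\omega-1}m$ can be lowered. Part (ii) matches Theorem~\ref{thm:main} at every admissible choice of parameters. Part (iii) uses the standard combinatorial clique hypothesis, and shows that the bound $n^3k+n^2m$ of Yamamoto and Miyazaki cannot be improved polynomially by combinatorial means anywhere in this range. Some restriction like admissibility is needed, since an expression whose only extended operator is one intersection can be matched in $O(nm^2)$ time with a product automaton.

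\subsection{Technical Overview}
We use the framework of Bille, G{\o}rtz, and Jessen~\cite{BGJ2025}. The substrings matching a subexpression are stored in a Boolean matrix called a match graph, and the parse tree is cut into clusters that are handled by ordinary automata. The match graphs, the clustering at the extended operators, and identity~\eqref{eq:cluster} below are theirs.

The bottleneck is the match graph of an automaton. This is a reachability problem with $n$ sources in a graph that has a vertex for each pair of a state and a position. The graph has small separators in two directions. Cutting the string removes one vertex per state, and cutting an edge of the parse tree removes two vertices per position. We always cut the longer side of the current \emph{tile} and keep only the reachability between its boundary vertices. A tile with sides about $h$ has a boundary of size about $h$, so one transitive closure merges two tiles in about $h^\omega$ time. Since $\omega>2$, the top level dominates, and an automaton of size $n$ costs $O(n^\omega)$ time. We then refine the clustering so that all $O(k+m/n)$ clusters have size at most $n$.

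This is an application of nested dissection~\cite{LRT1979}. Cohen~\cite{Cohen1996} used separator decompositions with fast matrix multiplication for reachability, and boundary-to-boundary matrices are a standard tool for alignment grids~\cite{AALM1990}. Bille and Thorup~\cite{BT2009} and Bille and G{\o}rtz~\cite{BG2026} decompose both the automaton and the string, into pieces of polylogarithmic size that they tabulate. We are not aware of an earlier use of the recursive decomposition to compute match graphs.

For the space, the algorithm of~\cite{BGJ2025} keeps one matrix for each light edge on the current path in the tree of clusters. We use the fact that the first columns of a match graph depend only on the first columns of the match graphs below it. Before entering a light subtree, we discard all but the last few columns of the waiting matrix and later recompute the rest. Trading time for space by recomputation is classical~\cite{HPV1977}. The point of our schedule is that the number of columns kept is proportional to the logarithm of the factor by which the subtree shrinks. The stored columns then add up to a constant number of matrices, and the time grows by only a factor $n^\epsilon$, which the slack in $\omega$ absorbs.

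For the lower bounds, the string lists all $d$-bit vectors, in the manner of the clique reductions in~\cite{ABW2018,NNT2026}. It does not depend on the formulas, so one string serves a whole batch of instances. Each formula is encoded either by a short expression with intersections or by a long expression without them. The second encoding adapts the simulation of formulas by regular expressions of Abboud and Bringmann~\cite{AB2018}.

\subsection{Outline}
Sections~\ref{sec:prelim} and~\ref{sec:matchgraphs} fix notation for expressions, automata, and match graphs. Section~\ref{sec:tiling} presents the tiling, and Section~\ref{sec:algorithm} derives the time bound. Section~\ref{sec:space} reduces the space and completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:interval} adds the interval operator, and Section~\ref{sec:lower} proves the lower bounds.

\section{Regular Expressions and Finite Automata}\label{sec:prelim}
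\paragraph{Regular Expressions}
We identify an expression $R$ over an alphabet $\Sigma$ with its parse tree, and let its length $m$ be the number of nodes. A leaf carries a label from $\Sigma\cup\{\varepsilon\}$, where $\varepsilon$ is the empty string. A node with one child is labeled $^*$ or $\neg$, and a node with two children is labeled $\odot$, $\mid$, or $\cap$. The language $L(R)$ is defined as usual, with complements taken in $\Sigma^*$. We write $R(v)$ for the subexpression rooted at node $v$. An expression without extended operators is \emph{ordinary}.

\paragraph{Thompson NFA}
We use the following form of Thompson's automaton (TNFA)~\cite{Thompson1968} for an ordinary expression. Each node $v$ has two states $\theta_v$ and $\phi_v$ and \emph{owns} the following transitions, where unlabeled arrows are $\varepsilon$-transitions.
\begin{itemize}
\item A leaf labeled $\alpha$ owns $\theta_v\xrightarrow{\alpha}\phi_v$.
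\item A concatenation with children $u,u'$ owns $\theta_v\to\theta_u$, $\phi_u\to\theta_{u'}$, and $\phi_{u'}\to\phi_v$.
\item A union with children $u,u'$ owns $\theta_v\to\theta_u$, $\theta_v\to\theta_{u'}$, $\phi_u\to\phi_v$, and $\phi_{u'}\to\phi_v$.
\item A star with child $u$ owns $\theta_v\to\theta_u$, $\phi_u\to\theta_u$, $\phi_u\to\phi_v$, and $\theta_v\to\phi_v$.
\end{itemize}
Paths may repeat states and may have length zero, and a path \emph{matches} the concatenation of its labels. The strings matched by the paths from $\theta_r$ to $\phi_r$, where $r$ is the root, form the language of the expression. Note that a transition owned by $v$ touches only states of $v$ and of its children.

\section{Match Graphs}\label{sec:matchgraphs}
The \emph{positions} of $Q$ are $0,\ldots,n$, and the substring between positions $i\leq j$ is $Q[i+1,j]$. Following~\cite{BGJ2025}, the \emph{match graph} of a language has the positions as vertices, and it has an edge $(i,j)$ if $i\leq j$ and $Q[i+1,j]$ is in the language. We store it as an upper triangular bit matrix in $O(n^2/w+1)$ words. We write $G(v)$ for the match graph of $L(R(v))$. Thus $R$ matches $Q$ exactly when the match graph of the root contains $(0,n)$. For states $q,q'$ of a TNFA $A$, we write $G(A,q,q')$ for the match graph of the strings matched by paths from $q$ to $q'$.

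For upper triangular Boolean matrices $G$ and $G'$, let $G\odot G'$ be the Boolean product, and let $G\mid G'$ and $G\cap G'$ be the entrywise or and the entrywise and. Let $G^*$ be the reflexive transitive closure, and let $\neg G$ be obtained by flipping the entries on and above the diagonal. By the definitions of the operators, applying one of these operations to match graphs gives the match graph of the corresponding operation on languages. The next lemma is standard, but we include a proof because we need the space bound.

\begin{lemma}\label{lem:operations}
Let $\omega>\omega_0$ and $h=O(n)$. The Boolean product of two $h\times h$ matrices, and the reflexive transitive closure of a directed graph with $h$ vertices, can be computed in $O(h^\omega)$ time and $O(h^2/w+h)$ space.
\end{lemma}
\begin{proof}
We may assume that $h$ exceeds a suitable constant. Fix a bilinear algorithm with rational coefficients whose recursive application has exponent $\omega'$, where $\omega_0<\omega'<\omega$. One exists because the exponent depends only on the characteristic of the field~\cite{Schonhage1981}. Let $t=\lceil h/\log h\rceil$ and take a prime $p$ with $t<p\leq2t$. Since $t$ is large, $p$ divides no denominator of the algorithm. Running the recursion depth first modulo $p$ multiplies two $t\times t$ zero-one matrices in $O(t^{\omega'})$ time with $O(t^2\log t)=O(h^2)$ bits of workspace, which we pack into words. The nonzero entries of the result give the Boolean product. An $h\times h$ product consists of $O(\log^3h)$ such block products, so it takes $O(h^\omega)$ time.

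A closure reduces to two closures of half the size and a constant number of products~\cite{FM1971}. Both the time and the space of this recursion are geometric sums.
\end{proof}

In particular, each of the five operations on match graphs takes $O(n^\omega)$ time and $O(n^2/w+n)$ space.

\section{Tiling the Automaton}\label{sec:tiling}
Let $A$ be a TNFA whose parse tree has at most $n$ nodes, and let $Z_0$ be a set of at most four of its states. In this section we compute $G(A,q,q')$ for all $q,q'\in Z_0$ in $O(n^\omega)$ time. We first add a chain of dummy nodes above the root, so that the tree has exactly $n$ nodes. A dummy node has two states and owns no transitions.

\subsection{Tiles}
For a connected set $X$ of tree nodes, let $S(X)$ be the set of states of the nodes in $X$ and of their children. Then $|S(X)|\leq6|X|$. A \emph{tile} is a triple $(X,I,Z)$, where $X$ is a connected set of nodes, $I=[i_1,i_2]$ is an interval of positions with $i_1<i_2$, and $Z\subseteq S(X)$. Its \emph{height} is $x=|X|$, its \emph{width} is $y=i_2-i_1$, and its \emph{area} is $xy$.

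The graph $H$ of the tile has vertex set $S(X)\times I$. Each transition from $q$ to $q'$ owned by a node in $X$ contributes edges as follows. An $\varepsilon$-transition gives $(q,i)\to(q',i)$ for all $i\in I$. A transition labeled by a character $\alpha$ gives $(q,i-1)\to(q',i)$ for all $i_1<i\leq i_2$ with $Q[i]=\alpha$. The \emph{boundary} of the tile is
\[
B=\bigl(S(X)\times\{i_1,i_2\}\bigr)\cup(Z\times I).
\]
The \emph{summary} of the tile is the $|B|\times|B|$ bit matrix that records which boundary vertices reach which in $H$.

The \emph{top tile} consists of the whole tree, the interval $[0,n]$, and $Z_0$. In its graph, $(q,i)$ reaches $(q',j)$ exactly when $i\leq j$ and some path from $q$ to $q'$ in $A$ matches $Q[i+1,j]$. Hence its summary contains all the match graphs we want.

\subsection{Algorithm}
We compute the summary of a tile $(X,I,Z)$ recursively.
\begin{description}
\item[Case 1: $x=y=1$.] The graph has constant size, and we compute the summary directly.
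\item[Case 2: $x<y$.] Let $i=\lfloor(i_1+i_2)/2\rfloor$. We recurse on $(X,[i_1,i],Z)$ and $(X,[i,i_2],Z)$. Both widths are between $y/3$ and $2y/3$.
\item[Case 3: $x\geq y$ and $x\geq2$.] We find an edge of $X$ whose removal leaves two parts with between $x/4$ and $3x/4$ nodes each. Since the degrees are at most three, the edge from a centroid of $X$ to the largest component around it will do. Let $u$ be the lower endpoint of the edge, let $X_1$ be the part containing $u$, and let $X_2$ be the other part. We recurse on $(X_j,I,Z_j)$ for $j=1,2$, where
\[
Z_j=(Z\cap S(X_j))\cup\{\theta_u,\phi_u\}.
\]
\end{description}
In Cases 2 and 3, let $B_1$ and $B_2$ be the boundaries of the two subtiles. We form the graph $D$ on $B_1\cup B_2$ whose edges are the reachable pairs listed in the two summaries. We compute the reflexive transitive closure of $D$ by Lemma~\ref{lem:operations} and return its restriction to $B$.

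\subsection{Correctness}
\begin{lemma}\label{lem:glue}
In Cases 2 and 3 we have $B\subseteq B_1\cup B_2$, and one vertex of $B_1\cup B_2$ reaches another in $H$ if and only if it does so in $D$.
\end{lemma}
\begin{proof}
Let $H_1$ and $H_2$ be the graphs of the subtiles. In both cases $H=H_1\cup H_2$, and $B\subseteq B_1\cup B_2$ follows from the definition of the boundary. We claim that every vertex common to $H_1$ and $H_2$ lies in $B_1\cap B_2$. In Case 2, the common vertices are $S(X)\times\{i\}$, and $i$ is an endpoint of both intervals. In Case 3, all states in $S(X_1)$ belong to the subtree of $u$. The set $X_2$ contains no node of this subtree, and the only node of the subtree with a parent in $X_2$ is $u$. Hence $S(X_1)\cap S(X_2)=\{\theta_u,\phi_u\}\subseteq Z_1\cap Z_2$, and the claim follows. As a consequence, a vertex of $H_j$ that lies in $B_1\cup B_2$ lies in $B_j$.

Every edge of $D$ stands for a path in $H$, which proves one direction. For the other, take a path in $H$ between two vertices of $B_1\cup B_2$. Assign each edge to one of $H_1,H_2$ that contains it, and cut the path into maximal runs of edges assigned to the same graph. Each cut vertex belongs to both graphs. So both ends of a run in $H_j$ lie in $B_1\cup B_2$, and therefore in $B_j$. Thus every run is an edge of $D$.
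\end{proof}

By induction, the algorithm returns the summary of every tile it is called on.

\subsection{Analysis}
Every tile in the recursion satisfies $y/4\leq x\leq3y$. This holds for the top tile, where $x=y=n$. In Case 2 the width decreases but stays above $x/3$, and in Case 3 the height decreases but stays at least $y/4$. Hence $x$ and $y$ are both $O(\sqrt{xy})$.

A tile at recursion depth $d$ has $|Z|\leq4+2d$, so its boundary has at most $12x+(4+2d)(y+1)$ vertices. The boundaries of the tile and of its two subtiles thus have size $O(h)$, where $h=(d+1)\sqrt{xy}$. Finding the split, matching up the boundary vertices, and building $D$ takes $O(h^2)$ time, and the closure takes $O(h^\omega)$ time.

The areas of the two subtiles add up to the area of the tile, and each is at most $3/4$ of it. So the tiles at depth $d$ have total area at most $n^2$, and each has area at most $(3/4)^dn^2$. Writing $(xy)^{\omega/2}=xy\cdot(xy)^{\omega/2-1}$, we bound the total time by a constant times
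\[
\sum_{d\geq0}(d+1)^\omega\, n^2\left((3/4)^dn^2\right)^{\omega/2-1}
=n^\omega\sum_{d\geq0}(d+1)^\omega(3/4)^{d(\omega/2-1)}=O(n^\omega).
\]
The series converges because $\omega>2$.

At any time there is at most one active call at each depth. It holds $X$, the lists of boundary vertices, and a constant number of bit matrices. This is $O(h^2/w+h)$ words with $h\leq(d+1)(3/4)^{d/2}n$, and the sum over all depths is $O(n^2/w+n)$. We have proved the following.

\begin{lemma}\label{lem:tiling}
Let $\omega>\omega_0$, let $A$ be a TNFA whose parse tree has at most $n$ nodes, and let $Z_0$ be a set of at most four states. The match graphs $G(A,q,q')$ for $q,q'\in Z_0$ can be computed in $O(n^\omega)$ time and $O(n^2/w+n)$ space.
\end{lemma}

\section{The Matching Algorithm}\label{sec:algorithm}
We now cut $R$ into pieces to which Lemma~\ref{lem:tiling} applies. This follows~\cite{BGJ2025}, with the addition of a bound on the size of the pieces.

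\subsection{Clustering}
Suppose that some internal nodes of $R$ are \emph{marked}. Removing the edges from each marked node to its children splits the tree into connected \emph{clusters}. The clusters form a binary \emph{macro tree}, in which the parent of a cluster is the cluster containing the parent of its root, provided that each cluster has at most one marked node.

\begin{lemma}\label{lem:clustering}
In $O(m)$ time we can mark internal nodes of $R$ so that
\begin{itemize}
\item[(i)] every extended operator is marked,
\item[(ii)] every cluster has at most $n$ nodes and at most one marked node, and
\item[(iii)] the number of clusters is $\ell\leq4(k+m/n)+1$.
\end{itemize}
\end{lemma}
\begin{proof}
We mark in two rounds. The first proceeds bottom up and gives each node $v$ a weight. Let $t(v)$ be one plus the total weight of the children of $v$. If $v$ is an extended operator or $t(v)>n$, we mark $v$ and give it weight $1$. Otherwise it gets weight $t(v)$. No leaf is marked, and the size of a cluster is the weight of its root, which is at most $n$. If $t(v)>n$, the clusters rooted at the children of $v$ have at least $n$ nodes in total. These clusters are disjoint for different $v$, so the first round marks at most $k+m/n$ nodes.

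The second round marks every node that has two children whose subtrees both contain a node marked in the first round. This at most doubles the number of marked nodes, it only shrinks clusters, and it makes the marked set closed under lowest common ancestors. If a cluster contained two marked nodes, it would contain their lowest common ancestor and a child of that ancestor. This is impossible, since the ancestor is marked. Finally, each marked node removes at most two edges, which gives (iii).
\end{proof}

\subsection{Algorithm}\label{sec:evaluate}
For a cluster $C$ with root $v$, write $G(C)=G(v)$. If $C$ has a marked node $p$, then $p$ is a leaf of $C$, and the children of $p$ in $R$ are the roots of the child clusters. We relabel $p$ by a new character $\beta\notin\Sigma$, which turns $C$ into an ordinary expression. If $C$ has no marked node, it is already an ordinary expression and has no child clusters. In either case let $A_C$ be its TNFA, and write $G_{q,q'}=G(A_C,q,q')$. Since $\beta$ does not occur in $Q$, these match graphs only involve paths that avoid the $\beta$-transition.

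To \emph{evaluate} a cluster without a marked node, we return $G_{\theta_v,\phi_v}$, computed by Lemma~\ref{lem:tiling}. To evaluate a cluster with a marked node $p$, given the match graphs of its child clusters, we do the following.
\begin{description}
\item[Step 1.] Obtain $G(p)$ by applying the operator at $p$ to the match graphs of the child clusters.
\item[Step 2.] Apply Lemma~\ref{lem:tiling} to $A_C$ with $Z_0=\{\theta_v,\phi_v,\theta_p,\phi_p\}$.
\item[Step 3.] Return
\begin{equation}\label{eq:cluster}
G_{\theta_v,\phi_v}\;\Big|\;\Bigl(G_{\theta_v,\theta_p}\odot G(p)\odot\bigl(G_{\phi_p,\theta_p}\odot G(p)\bigr)^*\odot G_{\phi_p,\phi_v}\Bigr).
\end{equation}
\end{description}
The algorithm evaluates the clusters bottom up and reports entry $(0,n)$ of the last matrix.

\subsection{Correctness and Analysis}
\begin{lemma}\label{lem:evaluate}
Given the match graphs of its child clusters, evaluating $C$ returns $G(C)$. For every $\omega>\omega_0$, this takes $O(n^\omega)$ time and $O(n^2/w+n)$ space.
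\end{lemma}
\begin{proof}
Correctness is immediate if $C$ has no marked node. Otherwise, let $L_{q,q'}$ be the set of strings matched by paths from $q$ to $q'$ in $A_C$ that avoid the $\beta$-transition. Cutting an accepting path at every use of that transition shows that the language of $A_C$ is
\[
L_{\theta_v,\phi_v}\;\cup\;L_{\theta_v,\theta_p}\,\beta\,(L_{\phi_p,\theta_p}\,\beta)^*\,L_{\phi_p,\phi_v}.
\]
Substituting a language for a character commutes with concatenation, union, and star. Hence substituting $L(R(p))$ for $\beta$ in this language gives $L(R(v))$. Passing to match graphs, we see that~\eqref{eq:cluster} equals $G(v)$. The evaluation uses Lemma~\ref{lem:tiling} once and Lemma~\ref{lem:operations} a constant number of times, which gives the bounds.
\end{proof}

By Lemmas~\ref{lem:clustering} and~\ref{lem:evaluate}, we obtain the match graph of $R$ in time
\[
O(m+\ell n^\omega)=O\left(n^\omega(k+1)+n^{\omega-1}m\right).
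\]
For $k\geq1$ this is the time bound of Theorem~\ref{thm:main}. For $k=0$ the theorem already follows from Thompson's algorithm, which uses $O(nm)$ time and $O(m)$ space.

\section{Reducing Space}\label{sec:space}
Evaluating heavy children first, as in~\cite{BGJ2025}, stores $O(\log\ell)$ match graphs at a time. We now get by with the space of a constant number of them.

\subsection{Strips}
Let $1\leq b\leq n+1$ be a parameter. We divide the columns $0,\ldots,n$ into $b$ consecutive groups of at most $\lceil(n+1)/b\rceil$ columns, numbered $1,\ldots,b$ from left to right. The columns of a matrix in one group form a \emph{strip}, which fits in $O(n^2/(bw)+1)$ words.

\begin{lemma}\label{lem:prefix}
Given the first $s$ strips of the match graphs of the child clusters of $C$, we can compute the first $s$ strips of $G(C)$ within the bounds of Lemma~\ref{lem:evaluate}.
\end{lemma}
\begin{proof}
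Each of the five operations preserves upper triangular matrices, and column $j$ of its result depends only on columns $0,\ldots,j$ of its operands. For the product and the closure, this is because the vertices along a path never decrease. The same therefore holds for Steps 1--3 as a function of the matrices of the child clusters. So we can fill the missing strips with zeros, evaluate $C$, and keep the first $s$ strips.
\end{proof}

Let $\size(C)$ be the number of clusters in the subtree of the macro tree rooted at $C$, and let $\rho(C)=\lfloor\log\size(C)\rfloor$. If $C$ has two children, we name them $C_1$ and $C_2$ so that $\size(C_1)\geq\size(C_2)$, and we define the \emph{drop} of $C$ as
\[
\Delta(C)=\rho(C)-\rho(C_2).
\]
Since $\size(C_2)<\size(C)/2$, the drop is at least $1$.

\subsection{Macro Tree Traversal}
The procedure $\Eval(C,s)$, for $1\leq s\leq b$, returns the first $s$ strips of $G(C)$. It begins by collecting the first $s$ strips of each child.
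\begin{description}
\item[Case 1: $C$ has no children.] There is nothing to collect.
\item[Case 2: $C$ has one child $C_1$.] Call $\Eval(C_1,s)$.
\item[Case 3: $C$ has two children.] Let $\Delta=\Delta(C)$. For $t=s,s-\Delta,s-2\Delta,\ldots$, as long as $t\geq1$, do the following.
\begin{enumerate}
\item Call $\Eval(C_1,t)$. Keep the returned strips numbered above $t-\Delta$ and discard the others.
\item Call $\Eval(C_2,t)$. Keep the returned strips numbered above $t-\Delta$ and discard the others.
\end{enumerate}
\end{description}
The procedure then copies the collected strips to a workspace, discards them, and applies Lemma~\ref{lem:prefix}. No recursive call happens while the workspace is in use, so all calls share one workspace. In Case 3, each of the strips $1,\ldots,s$ of each child is kept in exactly one iteration. Correctness thus follows by induction, and calling $\Eval$ on the root cluster with $s=b$ gives the match graph of $R$.

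\subsection{Analysis}
\begin{lemma}\label{lem:strips}
Apart from the workspace, $\Eval(C,s)$ and its recursive calls hold at most $\rho(C)+2s$ strips at any time.
\end{lemma}
\begin{proof}
We use induction on $\size(C)$. Cases 1 and 2 are immediate, since $\rho$ does not increase when we pass to a child. In Case 3, we hold $2(s-t)$ strips when iteration $t$ starts. During the first call the total is therefore at most
\[
2(s-t)+\rho(C_1)+2t\leq\rho(C)+2s.
\]
We keep at most $\Delta$ strips from this call, so during the second call the total is at most
\[
2(s-t)+\Delta+\rho(C_2)+2t=\rho(C)+2s.
\]
After the loop we hold $2s$ strips, and these are replaced by the $s$ strips of the output.
\end{proof}

\begin{lemma}\label{lem:calls}
For every $0<z\leq1/2$, the traversal calls $\Eval$ on each cluster at most $z^{-(b-1)}\ell^{8z}$ times.
\end{lemma}
\begin{proof}
Fix a cluster, and let $\Delta_1,\ldots,\Delta_r$ be the drops of its proper ancestors that have two children. We first show that
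\begin{equation}\label{eq:drops}
\sum_{i=1}^r2^{-\Delta_i}\leq2\ln\ell.
\end{equation}
Let $C$ be one of these ancestors, and let $C'$ be its child on the path to the fixed cluster. Whichever child this is, $\size(C')\leq\size(C)-\size(C_2)$. Hence
\[
2^{-\Delta(C)}\leq\frac{2\,\size(C_2)}{\size(C)}\leq2\left(1-\frac{\size(C')}{\size(C)}\right)\leq2\ln\frac{\size(C)}{\size(C')}.
\]
The sizes decrease along the path and lie between $1$ and $\ell$, so summing gives~\eqref{eq:drops}.

A call on the fixed cluster is determined by the numbers $j_1,\ldots,j_r\geq0$ of iterations already completed in the active calls on these ancestors. Its second argument is $b-\sum_ij_i\Delta_i$, so $\sum_ij_i\Delta_i\leq b-1$. The number of such tuples is at most
\[
\sum_{j_1,\ldots,j_r\geq0}z^{\sum_ij_i\Delta_i-(b-1)}
=z^{-(b-1)}\prod_{i=1}^r\frac1{1-z^{\Delta_i}}
\leq z^{-(b-1)}\exp\Bigl(2\sum_{i=1}^rz^{\Delta_i}\Bigr),
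\]
where we use $1/(1-u)\leq e^{2u}$ for $0\leq u\leq1/2$. Since $2z\leq1$ and $\Delta_i\geq1$, we have $z^{\Delta_i}\leq2z\cdot2^{-\Delta_i}$. By~\eqref{eq:drops}, the last exponential is at most $\ell^{8z}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have already dealt with $k=0$, so let $k\geq1$. Fix $\omega'$ with $\omega_0<\omega'<\omega$, and a constant $0<z\leq1/2$ with
\[
2z\bigl(8+\log(1/z)\bigr)\leq\omega-\omega'.
\]
We use Lemma~\ref{lem:prefix} with exponent $\omega'$, so each call takes $O(n^{\omega'})$ time, including the handling of its output by the caller. The strips are stored in equal-sized slots, chained into lists. The recursion stack then has $O(1)$ words per level and $O(\ell)=O(m)$ words in total, and the workspace has $O(n^2/w+n)$ words.

First suppose that $\ell\leq n^2$. We set $b=1+\lfloor z\log\ell\rfloor$, which is at most $1+\log n\leq n+1$. By Lemma~\ref{lem:calls}, the number of calls on each cluster is at most
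\[
\ell^{z\log(1/z)+8z}\leq n^{\omega-\omega'},
\]
so the time is $O(m+\ell n^\omega)$. By Lemma~\ref{lem:strips}, we hold at most $\log\ell+2b\leq(1/z+2)b$ strips. They occupy $O(n^2/w+b)=O(n^2/w+n)$ words.

Now suppose that $\ell>n^2$. We set $b=1$, so that each cluster is evaluated once. We hold at most $\log\ell+2$ strips, each of $O(n^2/w+1)$ words. Since $\log\ell\leq\log m\leq w$ and $n^2<\ell\leq m$, this is $O(m)$ words.

In both cases the space is $O(n^2/w+n+m)$, and by Lemma~\ref{lem:clustering} the time is $O(m+\ell n^\omega)=O(n^\omega k+n^{\omega-1}m)$.
\end{proof}

\section{Interval Operator}\label{sec:interval}
For integers $0\leq a\leq a'$, each stored in a word, the expression $S^{[a,a']}$ has language $\bigcup_{a\leq i\leq a'}L(S)^i$. Bille, G{\o}rtz, and Jessen~\cite{BGJ2025} support this operator by repeated squaring, and the same method fits into our algorithm.

On strings of length at most $n$, the languages $L(S)^i$ agree for all $i\geq n+1$. Indeed, if $\varepsilon\notin L(S)$ they contain no such strings, and otherwise we can add or remove empty factors. We may therefore replace $a$ and $a'$ by $\min(a,n+1)$ and $\min(a',n+1)$. We mark the interval operators along with the extended operators in Lemma~\ref{lem:clustering}. If $G$ is the match graph of $S$, Step 1 computes the match graph of $S^{[a,a']}$ as
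\[
G^a\odot(\mathrm{Id}\mid G)^{a'-a},
\]
where $\mathrm{Id}$ is the identity matrix. Repeated squaring does this with $O(\log n)$ products and a constant number of matrices. Running the products with a slightly smaller exponent absorbs the factor $\log n$, so Lemma~\ref{lem:evaluate} still holds. The formula uses only products and unions, so Lemma~\ref{lem:prefix} holds as well. This gives the following.

\begin{theorem}\label{thm:interval}
For every constant $\omega>\omega_0$, an expression of length $m$ with $k$ extended operators and $k'$ interval operators can be matched against a string of length $n$ in $O(n^\omega(k+k')+n^{\omega-1}m)$ time and $O(n^2/w+n+m)$ space.
\end{theorem}

\section{Lower Bounds}\label{sec:lower}
Suppose we are given $J$ instances $(F^j_1,F^j_2,F^j_3)$, $1\leq j\leq J$, of \TSAT{} with dimension $d$ and size $s$. We build a string and an expression over the alphabet $\{0,1,\#,\bot\}$ that match exactly when one of the instances is satisfiable. In this section, powers of strings and expressions are written out in full. We abbreviate $D=(0|1)$ and $U=(0|1|\#)^*$.

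\subsection{The String}
The \emph{block} of $x\in\{0,1\}^d$ is the string $x^s\#x$. Let $W$ be the concatenation of all $2^d$ blocks. The string $Q$ is $W^4$, which has length $O(2^ds^2)$, followed by any number of $0$s as padding. The letter $\bot$ does not occur in $Q$.

An \emph{anchor} is a position directly after a $\#$, and its \emph{label} is the vector $x$ of its block. The substring from an anchor with label $x$ to a later anchor with label $y$ has the form
\begin{equation}\label{eq:form}
x\,v\,y^s\,\#\qquad\text{for some }v\in\{0,1,\#\}^*.
\end{equation}
We say that an expression \emph{encodes} a formula $F$ if every string in its language ends in $\#$, and it matches a string of the form~\eqref{eq:form} exactly when $F(x,y)$ is true.

\subsection{The Expression}
\begin{lemma}\label{lem:encode}
Every formula $F(x,y)$ with at most $s$ leaves is encoded by
\begin{itemize}
\item[(a)] an ordinary expression of length $O(2^ds^3)$, and by
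\item[(b)] a complement-free expression of length $O(s^2)$.
\end{itemize}
Both can be constructed in time linear in these bounds.
\end{lemma}
\begin{proof}
(a) Fix $u\in\{0,1\}^d$. For each subformula $F'$, say with $t'$ leaves, we define an expression $P_u(F')$ with two properties. Every string without $\bot$ that it matches is a bit string of length $t'd$, and for $y\in\{0,1\}^d$ it matches $y^{t'}$ exactly when $F'(u,y)$ is true.

A literal requiring $y_i=\alpha$ becomes $D^{i-1}\alpha D^{d-i}$. A literal on the first argument becomes $D^d$ if $u$ satisfies it, and $\bot$ otherwise. For subformulas $F'$ and $F''$ with $t'$ and $t''$ leaves, we set
\begin{align*}
P_u(F'\wedge F'')&=P_u(F')\,P_u(F''),\\
P_u(F'\vee F'')&=\bigl(P_u(F')\,D^{t''d}\bigr)\;\big|\;\bigl(D^{t'd}\,P_u(F'')\bigr).
\end{align*}
Both properties follow by induction. Each leaf and gate adds $O(sd)$ symbols, so $P_u(F)$ has length $O(s^2d)=O(s^3)$.

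The encoding is the union of $u\,U\,P_u(F)\,\#$ over all $u\in\{0,1\}^d$. Let $F$ have $t\leq s$ leaves. On a string of the form~\eqref{eq:form}, only the term $u=x$ can match. In that term $P_x(F)$ must match the $td$ bits before the last $\#$, and these bits are $y^t$. So the union matches exactly when $F(x,y)$ is true.

(b) A literal requiring $x_i=\alpha$ is encoded by $D^{i-1}\alpha\,U\#$, and a literal requiring $y_i=\alpha$ is encoded by $U\alpha D^{d-i}\#$. We replace each $\wedge$ by $\cap$ and each $\vee$ by $\mid$. The length is $O(sd)=O(s^2)$.
\end{proof}

Choose one of the two encodings and write it as $E(F)$. The formula $\mathrm{Eq}(x,y)=\bigwedge_{i}((x_i\wedge y_i)\vee(\bar x_i\wedge\bar y_i))$ tests equality and has $4d\leq s$ leaves. We define
\[
R=U\,\#\,\bigl(M\cap E(\mathrm{Eq})\bigr)\,U,
\]
where $M$ is the union of $E(F^j_1)\,E(F^j_2)\,E(F^j_3)$ over all $1\leq j\leq J$. With encoding (a), $R$ has length $O(J2^ds^3)$ and exactly one extended operator. With encoding (b), it has length $O(Js^2)$.

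\subsection{Correctness and Analysis}
\begin{lemma}\label{lem:reduction}
$R$ matches $Q$ if and only if one of the $J$ instances is satisfiable.
\end{lemma}
\begin{proof}
Suppose that $R$ matches $Q$. Then for some $j$, a substring starting at an anchor $i_0$ matches both $E(\mathrm{Eq})$ and $E(F^j_1)E(F^j_2)E(F^j_3)$. Each of the three factors matches a string that ends in $\#$, so the factors end at anchors $i_1,i_2,i_3$ with $i_0<i_1<i_2<i_3$. Let $x,y,z,x'$ be the labels of $i_0,i_1,i_2,i_3$. Then $F^j_1(x,y)$, $F^j_2(y,z)$, and $F^j_3(z,x')$ hold, and $x=x'$. So instance $j$ is satisfiable.

Conversely, let $x,y,z$ satisfy instance $j$. Take the anchors with labels $x,y,z,x$ in the first, second, third, and fourth copy of $W$, respectively. The substring from the first of them to the last matches both $M$ and $E(\mathrm{Eq})$, so $R$ matches $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
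(i) Let $J\leq2^{\lambda d}$. We pad $Q$ to length $n=2^ds^e$, for a sufficiently large integer constant $e$. Since $s\geq4$, powers of $s$ absorb constant factors. If $\mu-1\geq\gamma$, then $\lambda=\mu-1$ and we use encoding (a). This gives $k=1\leq n^\gamma$ and $m=O(2^{\mu d}s^3)$, so $m\leq n^\mu$ for large $e$. Otherwise $\lambda=\gamma$, and $\gamma>0$ by admissibility. We use encoding (b), which gives $m=O(2^{\gamma d}s^2)$, so $k\leq m\leq n^\gamma\leq n^\mu$ for large $e$. In both cases we have an instance of $(\mu,\gamma)$-matching. Since $c\geq\max(1,\mu)$, we can construct and solve it in $O(n^c)=2^{cd}\poly(s)$ time, and Lemma~\ref{lem:reduction} gives the answer.

(ii) Let $d'=\lceil3d/(3+\lambda)\rceil\leq d$. We fix all but $d'$ bits of each of $x$, $y$, and $z$ in all possible ways, and replace each resulting constant by a formula with two leaves. This gives $2^{3(d-d')}\leq2^{\lambda d'}$ instances of dimension $d'$ and size $2s$, and one of them is satisfiable exactly when the given instance is. Since $\lambda\leq\mu\leq c$, we can write them down and apply (i) in $2^{cd'}\poly(s)=2^{3cd/(3+\lambda)}\poly(s)$ time.

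(iii) We use the grouping of Ne\v{s}et\v{r}il and Poljak~\cite{NP1985}. Let $K=3\kappa$, and assume that the graph has at least one edge and no loops. We read a vector of $d=\kappa\lceil\log N\rceil$ bits as a tuple of $\kappa$ vertices. Adjacency of two vertices is a disjunction over the edges, with $O(N^2\log N)$ leaves. Let $F(x,y)$ say that the vertices of $x$ are pairwise adjacent, and that each of them is adjacent to every vertex of $y$. This formula has $O(\kappa^2N^2\log N)$ leaves, and $(F,F,F)$ is satisfiable exactly when the graph has a $K$-clique. Since $2^d\leq(2N)^\kappa$, the bound follows from (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lower}]
(i) Choose $1<\mu\leq2$ with $a+b\mu\leq\omega_0$, and let $\gamma=0$. Then $\lambda=\mu-1>0$, so we can choose $\epsilon>0$ with $3(\omega_0+\epsilon)/(3+\lambda)<\omega_0$. An algorithm with the stated running time would solve $(\mu,0)$-matching in $O(n^{\omega_0+\epsilon})$ time. By Theorem~\ref{thm:reduction}(ii), this contradicts (H1).

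(ii) We may assume that $\epsilon\leq1$. Then $c=\omega_0+\lambda-\epsilon\geq1+\lambda\geq\max(1,\mu)$, and Theorem~\ref{thm:reduction}(i) contradicts (H2).

(iii) Again let $\epsilon\leq1$, and take $c=3+\lambda-\epsilon$. All our reductions are combinatorial. So Theorem~\ref{thm:reduction}(iii) gives a combinatorial algorithm for $K$-clique with exponent $(1-\epsilon/(3+\lambda))K+c'$, which is less than $K-1$ for large $K$.
\end{proof}

\section{Concluding remarks}
We have shown that extended regular expression matching costs about $k+m/n$ products of $n\times n$ Boolean matrices, and needs room for only a constant number of them. We did not reach $O(n^\omega k+nm)$ time, and our evidence against that bound is conditional.

Two questions remain. First, our matching lower bound for all admissible parameters needs the direct-sum assumption (H2). With (H1) alone, Theorem~\ref{thm:reduction}(ii) gives the exponent $\omega_0+\lambda\omega_0/3$, while our algorithm has exponent $\omega_0+\lambda+\epsilon$. In particular, (H1) leaves room for a sublinear dependence on $k$. Second, we do not know whether $O(n^{2-\epsilon}+m)$ space can be achieved with a comparable running time.

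\end{document}
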